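\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Large solutions of the liquid crystal system]{Asymptotic Behavior of Large Solutions to the Liquid Crystal System in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of the Ginzburg--Landau model of nematic flow in $\R^3$ for data of arbitrary size. Every Leray solution with initial energy $E_0$ is smooth after the time $KE_0^2$, and its energy tends to zero. For integrable data all derivatives decay at the rates of the heat equation, and we identify the leading terms. The constant $K$ and the decay estimates do not depend on the penalty parameter.
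\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the large time behavior of the nematic liquid crystal system
\begin{equation}\label{LCD}
\begin{split}
u_t+u\cdot\nabla u+\nabla\pi&=\nu\Delta u-\nabla\cdot(\nabla d\otimes\nabla d),\\
d_t+u\cdot\nabla d&=\Delta d-f(d),\\
\nabla\cdot u&=0
\end{split}
\end{equation}
in $\R^3\times(0,\infty)$. The unknowns are the velocity $u\in\R^3$, the pressure $\pi$ and the direction field $d\in\R^3$. The viscosity $\nu>0$ is arbitrary, $(\nabla d\otimes\nabla d)_{ij}=\partial_id\cdot\partial_jd$, and
\[
F(d)=\frac{(1-|d|^2)^2}{4\eta^2},\qquad f(d)=\nabla F(d)=\frac{|d|^2-1}{\eta^2}\,d,
\]
where $\eta>0$ is the penalty parameter. By \emph{the case $\eta=0$} we mean the simplified Ericksen--Leslie system, in which $|d|=1$, $F=0$, and $f(d)$ is replaced by $-|\nabla d|^2d$.

Fix a unit vector $w_0$ and put $\dot H^1=\{g\in L^6:\nabla g\in L^2\}$. The initial data satisfy
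\begin{equation}\label{data}
u_0\in L^2(\R^3),\quad \nabla\cdot u_0=0,\qquad |d_0|=1,\quad d_0-w_0\in\dot H^1(\R^3).
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L^2$. The energy and its dissipation are
\[
E(t)=\int_{\R^3}\tfrac12|u|^2+\tfrac12|\nabla d|^2+F(d)\,dx,\qquad
\D(t)=\nu\|\nabla u\|^2+\|\Delta d-f(d)\|^2.
\]
The initial energy $E_0=\frac12(\|u_0\|^2+\|\nabla d_0\|^2)$ does not involve $\eta$. We assume $E_0>0$.

For $\eta>0$, a \emph{Leray solution} is a distributional solution with data $(u_0,d_0)$ such that $|d|\le1$,
\[
(u,\nabla d)\in C_w([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1),\qquad d-d_0\in C([0,\infty);L^2),
\]
and
\begin{equation}\label{energy}
E(t)+\int_s^t\D\le E(s)\quad\text{for $s=0$ and for a.e. $s>0$, and all $t\ge s$.}
\end{equation}

System \eqref{LCD} is a simplification of the Ericksen--Leslie theory whose analysis was begun by Lin and Liu \cite{LL}. Convergence to equilibrium in bounded domains is treated in \cite{LL,Wu}. In $\R^3$, Dai, Qing and Schonbek \cite{DQS} assumed that $u_0$ and $d_0-w_0$ are integrable and that $\|u_0\|_{H^1}+\|d_0-w_0\|_{H^2}$ is small. They obtained
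\[
\|d-w_0\|_p\le C(1+t)^{-\frac32(1-\frac1p)},\quad
\|\nabla d\|^2\le C(1+t)^{-\frac34},\quad \|u\|^2\le C(1+t)^{-\frac12}
\]
for $p<\infty$, with a smallness threshold depending on $p$. Dai and Schonbek \cite{DS} raised the last two exponents to $\frac52$ and $\frac32$ and obtained the heat rates for higher derivatives. Their theorem, which is the strongest we know for \eqref{LCD}, is again for small data and fixed $\eta$. In \cite[Remark 1.1]{DS} they note, without proof, that the $L^2$ rates should pass to weak solutions by approximation, and they express the expectation that such solutions eventually become small. For $\eta=0$, the decay of small solutions is studied in \cite{GTY,LX}, and in the half-space in \cite{HWW,CW}. For weak solutions of a $Q$-tensor model relaxing to the isotropic state, see \cite{DFRSS}.

We remove the smallness assumption. The difficulty is that $\D$ controls only the combination $\Delta d-f(d)$, while $F$ is not convex and has a whole sphere of minima. Thus it is not evident that a large solution ever becomes small. Our starting point is the inequality
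\[
\|\nabla^2d\|^2\le2\|\Delta d-f(d)\|^2\quad\text{whenever}\quad\|\nabla d\|\,\|\Delta d-f(d)\|\le\epsilon_0,
\]
where $\epsilon_0$ is an absolute constant. By \eqref{energy}, its hypothesis is met before a time comparable to $E_0^2$. This leads to the following counterpart of Leray's eventual regularity theorem \cite{Le} for the Navier--Stokes equations.

\begin{Theorem}\label{T1}
Let $\eta>0$ and assume \eqref{data}. Then \eqref{LCD} has a Leray solution. There are constants $K=K(\nu)$ and $C_k=C_k(\nu)$ such that every Leray solution is smooth for
\[
t\ge T_*:=KE_0^2,
\]
and satisfies, for these $t$ and all $k\ge0$,
\begin{equation}\label{T1a}
\|d(t)-w_0\|_\infty\le\tfrac14,\qquad \|\nabla^ku(t)\|^2+\|\nabla^{k+1}d(t)\|^2\le C_kE_0t^{-k}.
\end{equation}
Moreover $E(t)\to0$ as $t\to\infty$, uniformly over all $\eta$ and all Leray solutions with the given data.
\end{Theorem}

The main result gives the rates.

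\begin{Theorem}\label{T2}
Let $(u,d)$ be any Leray solution with $d_0-w_0\in L^1$, and put $A=\|d_0-w_0\|_1+E_0^3$. If $k\ge0$ and $1<p\le\infty$, or if $(k,p)=(0,1)$, then
\begin{equation}\label{ddecay}
\|\nabla^k(d(t)-w_0)\|_p\le C(\nu,k,p)\,A\,t^{-\frac k2-\frac32(1-\frac1p)},\qquad t\ge T_*.
\end{equation}
Suppose also that, for some $B>0$ and $0\le\alpha\le\frac52$,
\begin{equation}\label{lin}
\|e^{\nu t\Delta}u_0\|^2\le B(1+t)^{-\alpha},\qquad t\ge0.
\end{equation}
Then for $k\ge0$ and $2\le p\le\infty$,
\begin{equation}\label{udecay}
\|\nabla^ku(t)\|_p\le C(\nu,k,\alpha,E_0,A,B)\,t^{-\frac{\alpha+k}2-\frac32(\frac12-\frac1p)},\qquad t\ge T_*.
\end{equation}
In particular, if $u_0\in L^1$, then for all $t\ge0$ and $1\le p\le\infty$,
\begin{equation}\label{alltime}
\begin{gathered}
\|d(t)-w_0\|_p\le C(1+t)^{-\frac32(1-\frac1p)},\\
\|\nabla d(t)\|^2\le C(1+t)^{-\frac52},\qquad\|u(t)\|^2\le C(1+t)^{-\frac32}.
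\end{gathered}
\end{equation}
None of the constants depends on $\eta$.
\end{Theorem}

Next we identify the leading terms. Let $G_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$, and let $\PP$ be the Leray projection.

\begin{Theorem}\label{T3}
Let $(u,d)$ be any Leray solution with $d_0-w_0\in L^1$.
\begin{itemize}
\item[(a)] There is a vector $m\perp w_0$ such that, for $(k,p)$ as in \eqref{ddecay},
\[
\lim_{t\to\infty}t^{\frac k2+\frac32(1-\frac1p)}\|\nabla^k(d(t)-w_0-mG_t)\|_p=0.
\]
\item[(b)] If $d_0\cdot n\ge0$ for a unit vector $n\perp w_0$, then $m\cdot n\ge\int d_0\cdot n\,dx$.
\item[(c)] $\displaystyle\lim_{t\to\infty}t^4\,\big\|1-|d(t)|^2-\eta^2|m|^2|\nabla G_t|^2\big\|_\infty=0$.
\item[(d)] Assume \eqref{lin}. If $\alpha<\frac52$, then $\|u(t)-e^{\nu t\Delta}u_0\|=o(t^{-\alpha/2})$. If $\alpha>1$, then $M=\int_0^\infty\!\int(u\otimes u+\nabla d\otimes\nabla d)\,dx\,dt$ is finite and
\[
\lim_{t\to\infty}t^{\frac54}\|u(t)-e^{\nu t\Delta}u_0+\PP(M\nabla G_{\nu t})\|=0.
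\]
Here $\|\PP(M\nabla G_{\nu t})\|=c_\nu|M-\frac13(\operatorname{tr}M)I|\,t^{-5/4}$ with $c_\nu>0$.
\end{itemize}
\end{Theorem}

By (a), all the rates in \eqref{ddecay} are attained when $m\ne0$. By (b), this happens for every $u_0$ if $d_0=w_0\cos\theta+n\sin\theta$ with $0\not\equiv\theta\in C_c^\infty(\R^3;[0,\pi])$. Such fields can have arbitrarily large energy.

Since the estimates are uniform in $\eta$, they also apply to the constrained system. Strong solutions are defined in the appendix.

\begin{Theorem}\label{T4}
Assume \eqref{data}.
\begin{itemize}
\item[(a)] Let $\eta=0$ and $(u_0,\nabla d_0)\in H^1$. The strong solution either breaks down by the time $T_*$ or is global. If it is global, it satisfies \eqref{T1a} and $E(t)\to0$, and Theorems \ref{T2} and \ref{T3} hold for it. It is not global if $d_0:\R^3\cup\{\infty\}\to S^2$ is not null-homotopic.
\item[(b)] Any sequence of Leray solutions with data $(u_0,d_0)$ and $\eta_j\to0$ has a subsequence that converges with all space derivatives, locally uniformly on $\R^3\times[T_*,\infty)$, to a smooth solution of the system with $\eta=0$. The limit satisfies \eqref{T1a}, and it satisfies \eqref{ddecay} and \eqref{udecay} under the corresponding hypotheses.
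\end{itemize}
\end{Theorem}

Several ingredients come from earlier work. Lemma \ref{morrey} is a global form of the monotonicity inequality on time slices of Lin and Wang \cite[Section 3]{LW}. Huang, Lin, Liu and Wang \cite{HLLW} proved that, for $\eta=0$, topologically nontrivial data of small energy in a ball blow up. The idea of combining monotonicity with a time of small dissipation appears there, and the last assertion of Theorem \ref{T4}(a) is the whole space analogue of their result. In two dimensions, a coercivity inequality under an angle condition is due to Lei, Li and Zhang \cite{LLZ}. Estimates uniform in $\eta$, on compact subintervals of the lifespan of a strong solution of the limit system, are proved in \cite{HLX,FHM}. For the direction field we use Nash's argument \cite{Na}. For the velocity, the frequency splitting, the comparison with the heat flow and the form of the profile are modeled on the Navier--Stokes results in \cite{Sch,Wi,FM,MS}.

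Section \ref{S2} establishes the eventual regularity. Section \ref{S3} treats the energy and the direction field, Section \ref{S4} the velocity, and Section \ref{S5} the case $\eta=0$. The appendix contains the existence and uniqueness results that we use.

\section{Eventual regularity}\label{S2}

Unless stated otherwise, constants depend only on $\nu$ and on the indices $k,p$. We set
\[
z=d-w_0,\quad\rho=1-|d|^2,\quad\sigma=\frac\rho\eta,\quad\lambda=\frac\rho{\eta^2},\quad h=\Delta d+\lambda d,
\]
\[
V=(\nabla d,\sigma),\quad U=(u,V),\quad S=u\otimes u+\nabla d\otimes\nabla d,\quad L=\partial_t+u\cdot\nabla-\Delta.
\]
When $\eta=0$ we put $\rho=\sigma=0$ and $\lambda=|\nabla d|^2$. In both cases $h=\Delta d-f(d)$, $\lambda\ge0$, $\lambda\rho=\sigma^2=4F(d)$ and $2E\le\|U\|^2\le4E$. The equation for $d$ gives
\begin{equation}\label{eqs}
Ld=\lambda d,\qquad L\rho+2\lambda=2|V|^2.
\end{equation}
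The chain rule used here is valid for Leray solutions, since $d$ is bounded, $\nabla^2d\in L^2_{loc}L^2$ and $d_t=h-u\cdot\nabla d\in L^{4/3}_{loc}L^2$.

We use the following cases of the Gagliardo--Nirenberg inequality \cite{Ni}. For $g\in\dot H^1$,
\begin{equation}\label{GN1}
\begin{gathered}
\|g\|_3^2\le C\|g\|\|\nabla g\|,\qquad\|g\|_\infty^2\le C\|\nabla g\|\|\nabla^2g\|,\\
\|g\|^{10/3}\le C\|g\|_1^{4/3}\|\nabla g\|^2.
\end{gathered}
\end{equation}
Also, if $k\ge0$, $1<p\le\infty$, and $j$ is so large that $\frac kj\le a<1$, then
\begin{equation}\label{GN2}
\|\nabla^kg\|_p\le C\|\nabla^jg\|^a\|g\|_1^{1-a},\qquad a=\frac{k+3(1-1/p)}{j+3/2}.
\end{equation}

\subsection{Coercivity of the dissipation}

In this subsection $d$ does not depend on time. We call it \emph{admissible} if $d-w_0\in\dot H^1$, $\nabla^2d\in L^2$, $\rho\in L^2$ and $|d|\le1$, with $|d|=1$ when $\eta=0$. Then $V\in H^1$ and $\lambda,h\in L^2$. Put
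\[
\kappa=\|\nabla d\|\,\|h\|,\qquad e=\tfrac12|\nabla d|^2+F(d),\qquad \TT=eI-\nabla d\otimes\nabla d.
\]

\begin{Lemma}\label{morrey}
If $d$ is admissible, then $\int_{B_r}|V|^2dx\le4\kappa r$ for every ball $B_r$ of radius $r$.
\end{Lemma}

\begin{proof}
We have $\TT\in W^{1,1}(\R^3)$ and $\partial_j\TT_{ij}=-h\cdot\partial_id$. For $\eta=0$ this uses $d\cdot\partial_id=0$. Center the ball at the origin and let $X=x/\max(|x|,r)$. This field is Lipschitz and $|X|\le1$, so
\[
\int\TT:\nabla X\,dx=\int h\cdot(X\cdot\nabla d)\,dx\le\kappa.
\]
Inside the ball, $\TT:\nabla X=r^{-1}(\frac12|\nabla d|^2+3F)\ge|V|^2/(4r)$. Outside it, with $\omega=x/|x|$, we have $\TT:\nabla X=|x|^{-1}(|\omega\cdot\nabla d|^2+2F)\ge0$.
\end{proof}

\begin{Lemma}\label{coercive}
There is an absolute constant $\epsilon_0>0$ such that every admissible $d$ with $\kappa\le\epsilon_0$ satisfies $\|\nabla V\|^2\le2\|h\|^2$.
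\end{Lemma}

\begin{proof}
We first apply Hedberg's argument \cite{He}. Let $\mathcal M$ be the Hardy--Littlewood maximal operator. For a.e. $x$, the value $V(x)$ differs from its mean over $B_r(x)$ by at most $Cr\mathcal M(|\nabla V|)(x)$, for all $r>0$. By Lemma \ref{morrey} the mean is at most $C\kappa^{1/2}/r$. Minimizing in $r$ gives $|V|^2\le C\kappa^{1/2}\mathcal M(|\nabla V|)$, and therefore
\begin{equation}\label{L4}
\|V\|_4^4\le C_0\kappa\|\nabla V\|^2.
\end{equation}

Next, $2d\cdot\Delta d=-\Delta\rho-2|\nabla d|^2$ and $\lambda^2|d|^2=\lambda^2-\lambda\sigma^2$. Also $\|\Delta d\|=\|\nabla^2d\|$ and $-\int\lambda\Delta\rho=\|\nabla\sigma\|^2$. Expanding the square, we get
\begin{align*}
\|h\|^2&=\|\nabla^2d\|^2+\|\nabla\sigma\|^2+\|\lambda\|^2-\int\lambda(2|\nabla d|^2+\sigma^2)\,dx\\
&\ge\|\nabla V\|^2+\|\lambda\|^2-2\|\lambda\|\|V\|_4^2\ \ge\ \|\nabla V\|^2-\|V\|_4^4.
\end{align*}
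By \eqref{L4} we may take $\epsilon_0=1/(2C_0)$.
\end{proof}

\subsection{Uniform estimate in $H^1(\R^3)$}

By Proposition \ref{local}, after the initial time of a strong solution, $U$ and $\lambda$ are smooth functions of $t$ with values in every $H^k$. For $k\ge0$ we then have
\begin{align}
\frac d{dt}\|\nabla^ku\|^2+\nu\|\nabla^{k+1}u\|^2&\le\nu^{-1}\|\nabla^kS\|^2,\label{Eu}\\
\frac d{dt}\|\nabla^{k+1}d\|^2+\|\nabla^{k+2}d\|^2&\le2\|\nabla^k(u\cdot\nabla d)\|^2+2\|\nabla^k(\lambda d)\|^2,\label{Ed}\\
\frac d{dt}\|\nabla^k\sigma\|^2+\|\nabla^{k+1}\sigma\|^2+2\|\nabla^k\lambda\|^2&\le\|\nabla^k(u\sigma)\|^2+2\|\nabla^k|V|^2\|^2.\label{Es}
\end{align}
The first two are the usual energy inequalities for the Stokes and heat equations. For the third, apply $\nabla^k$ to the second equation in \eqref{eqs} and pair with $2\nabla^k\lambda$. This gives
\[
\frac d{dt}\|\nabla^k\sigma\|^2+2\|\nabla^{k+1}\sigma\|^2+4\|\nabla^k\lambda\|^2
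=2(\nabla^k(u\sigma),\nabla^{k}\nabla\sigma)+4(\nabla^k|V|^2,\nabla^k\lambda),
\]
and Young's inequality yields \eqref{Es}. For $\eta=0$, \eqref{Es} is an identity. Note that $\eta$ does not appear in these inequalities. The term $\|\nabla^k\lambda\|^2$ in \eqref{Es} will absorb the last term of \eqref{Ed}.

\begin{Lemma}\label{small}
There is $\epsilon_1=\epsilon_1(\nu)>0$ with the following property. If a maximal strong solution starting at time $s$ satisfies $E(s)\|\nabla U(s)\|^2\le\epsilon_1$, then it is global and
\[
\sup_{t\ge s}\|\nabla U(t)\|^2+\int_s^\infty\|\nabla^2U\|^2dt\le C\|\nabla U(s)\|^2.
\]
\end{Lemma}

\begin{proof}
Take $k=1$ in \eqref{Eu}--\eqref{Es}. Since $|d|\le1$,
\[
2\|\nabla(\lambda d)\|^2\le4\|\nabla\lambda\|^2+4\|\lambda\|_6^2\|\nabla d\|_3^2\le(4+C\|U\|_3^2)\|\nabla\lambda\|^2.
\]
Each of the other terms on the right is at most $C\|U\|_3^2\|\nabla U\|_6^2\le C\|U\|_3^2\|\nabla^2U\|^2$. Let $Y=\|\nabla u\|^2+\|\nabla^2d\|^2+3\|\nabla\sigma\|^2$ and $c=\min(\nu,1)$. By \eqref{GN1}, $\|U\|_3^2\le C(EY)^{1/2}$. Adding \eqref{Eu}, \eqref{Ed} and three times \eqref{Es}, we obtain
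\[
Y'+\big(c-C_1(EY)^{1/2}\big)\big(\|\nabla^2U\|^2+\|\nabla\lambda\|^2\big)\le0.
\]
Choose $\epsilon_1$ so that $C_1(3\epsilon_1)^{1/2}\le c/2$. As $E$ is nonincreasing, a continuity argument shows that $Y$ is nonincreasing and $Y'+\frac c2\|\nabla^2U\|^2\le0$ on the whole lifespan. The lifespan is infinite by Proposition \ref{local}.
\end{proof}

From here to the end of Section \ref{S4}, $(u,d)$ is either a Leray solution with $\eta>0$ or a global strong solution with $\eta=0$.

\begin{Proposition}\label{eventual}
There is $K_0=K_0(\nu)\ge1$ such that $(u,d)$ is a strong solution from some time earlier than $\tau:=K_0E_0^2$ onward. For $t\ge\tau$,
\begin{equation}\label{H1}
\|\nabla U(t)\|^2+\int_t^\infty\|\nabla^2U\|^2\le\frac{CE_0}t,\qquad\|z(t)\|_\infty\le\frac14.
\end{equation}
\end{Proposition}

\begin{proof}
The constants $C$ in this proof do not depend on $K_0$. Let $t\ge\tau$. By \eqref{energy}, the set of $s\in(0,t)$ with $\D(s)\le E_0/t$ has positive measure. Choose such an $s$ for which $u(s)\in H^1$, $d(s)$ is admissible, and \eqref{energy} holds from $s$. Then
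\[
\kappa(s)^2\le2E_0^2/t\le2/K_0.
\]
If $K_0\ge2\epsilon_0^{-2}$, Lemma \ref{coercive} gives $\|\nabla U(s)\|^2\le CE_0/t$. Hence $E(s)\|\nabla U(s)\|^2\le C/K_0\le\epsilon_1$ for large $K_0$. By Lemma \ref{small}, the strong solution with data $(u(s),d(s))$ is global and satisfies the first bound in \eqref{H1}. It coincides with $(u,d)$, by Proposition \ref{WS} if $\eta>0$ and by Proposition \ref{local} if $\eta=0$. Finally \eqref{GN1} gives $\|z(t)\|_\infty^4\le CE_0^2/t\le C/K_0$, which is at most $4^{-4}$ for large $K_0$.
\end{proof}

We fix this $K_0$ and set $K=4K_0$, so that $T_*=4\tau$.

\subsection{Uniform estimates of higher derivatives}

The field $V$ will decay faster than $u$, so it needs an estimate of its own.

\begin{Lemma}\label{smoothing}
Let $W$ be either $U$ or $V$. For $k\ge0$ and $t\ge2\tau$,
\begin{equation}\label{smooth}
\|\nabla^kW(t)\|^2\le C_kt^{-k-1}\int_{t/2}^t\|W(s)\|^2ds.
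\end{equation}
\end{Lemma}

\begin{proof}
The pair $(Ru(Rx,R^2s),d(Rx,R^2s))$ solves \eqref{LCD} with parameter $\eta/R$ and initial energy $E_0/R$. This change replaces $\tau$ by $\tau/R^2$ and $W$ by $RW(Rx,R^2s)$, and it leaves \eqref{smooth} invariant. We may therefore assume $t=2$ and $\tau\le1$. Then $E_0\le1$, and \eqref{H1} gives
\begin{equation}\label{base}
\sup_{[1,2]}\|U\|_{H^1}^2+\int_1^2\|U\|_{H^2}^2\le C.
\end{equation}
Put $s_k=2-2^{-k}$ and $\mathcal I(W)=\int_1^2\|W\|^2\le4$. We prove by induction on $k\ge0$ that, for both choices of $W$,
\begin{equation}\label{ind}
\sup_{[s_{k+1},2]}\|W\|_{H^k}^2+\int_{s_{k+1}}^2\|W\|_{H^{k+1}}^2\le C_k\mathcal I(W).
\end{equation}
Let $l=\max(k,2)$. By \eqref{base}, and by the case $k-1$ of \eqref{ind} when $k\ge1$,
\begin{equation}\label{hyp}
\int_{s_k}^2\|W\|_{H^k}^2\le C\mathcal I(W),\qquad\sup_{[s_k,2]}\|U\|_{H^{l-1}}^2+\int_{s_k}^2\|U\|_{H^l}^2\le C.
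\end{equation}

We claim that $\|\lambda d\|_{H^k}^2\le\Lambda\|\lambda\|_{H^k}^2$ on $[s_k,2]$, with $\Lambda=\Lambda(\nu,k)\ge1$. Consider a product $\nabla^i\lambda\,\nabla^jd$ with $i+j\le k$.
\begin{itemize}
\item If $j=0$, use $|d|\le1$.
\item If $1\le j\le l-1$, bound it by $\|\nabla^i\lambda\|_6\|\nabla^jd\|_3$.
\item Otherwise $j=k\ge2$ and $i=0$, and we bound it by $\|\lambda\|_\infty\|\nabla^kd\|$.
\end{itemize}
The last two bounds are at most $C\|\lambda\|_{H^k}\|U\|_{H^{l-1}}$, so the claim follows from \eqref{hyp}.

Set $Z_V=\|\nabla d\|_{H^k}^2+\Lambda\|\sigma\|_{H^k}^2$ and $Z_U=Z_V+\|u\|_{H^k}^2$, where $\|g\|_{H^k}^2=\sum_{j\le k}\|\nabla^jg\|^2$. Sum \eqref{Ed} and $\Lambda$ times \eqref{Es} over the orders $0,\dots,k$, and include \eqref{Eu} if $W=U$. By the claim, the terms containing $\lambda d$ are absorbed. Each of $u\cdot\nabla d$, $u\sigma$ and $|V|^2$ has a factor $V$, and $\|g_1g_2\|_{H^k}\le C\|g_1\|_{H^l}\|g_2\|_{H^k}$. Hence, for both choices of $W$,
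\[
Z_W'+\min(\nu,1)\|\nabla W\|_{H^k}^2\le C\|U\|_{H^l}^2Z_W\quad\text{on }[s_k,2].
\]
By \eqref{hyp} there is $s\in[s_k,s_{k+1}]$ with $Z_W(s)\le C\mathcal I(W)$. Gronwall's inequality on $[s,2]$ and \eqref{hyp} give \eqref{ind}.
\end{proof}

Since $\|U\|^2\le4E_0$, Proposition \ref{eventual} and Lemma \ref{smoothing} prove \eqref{T1a}.

\section{Convergence of the direction field}\label{S3}

\subsection{Estimates in $L^1(\R^3)$ and decay of the energy}

We need bounds that hold across the interval $[0,\tau]$, where the solution may be singular. With $N=\lambda d-u\cdot\nabla d$, Duhamel's formula reads
\begin{align}
z(t)&=e^{t\Delta}z(0)+\int_0^te^{(t-s)\Delta}N(s)\,ds,\label{Dz}\\
u(t)&=e^{\nu t\Delta}u_0-\int_0^te^{\nu(t-s)\Delta}\PP\nabla\cdot S(s)\,ds.\label{Du}
\end{align}

\begin{Lemma}\label{L1}
For all $t\ge0$,
\[
\|\sigma(t)\|_1\le10E_0\sqrt t,\qquad\int_0^t\|\lambda\|_1\le5E_0t,\qquad\int_0^t\|N\|_1\le6E_0t.
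\]
Consequently $\|z(t)\|_1\le\|z(0)\|_1+6E_0t$.
\end{Lemma}

\begin{proof}
We have $\|u\cdot\nabla d\|_1\le E_0$, so the third bound follows from the second. The last assertion then follows from \eqref{Dz}. If $\eta=0$, the first two bounds are immediate.

Let $\eta>0$. By \eqref{eqs},
\begin{equation}\label{rho}
\rho_t-\Delta\rho+2\eta^{-2}\rho=Q:=2|V|^2-u\cdot\nabla\rho,\qquad\rho(0)=0.
\end{equation}
Since $|u\cdot\nabla\rho|\le2|u||\nabla d|$, we have $\|Q\|_1\le10E_0$. Thus
\[
\|\rho(t)\|_1\le10E_0\int_0^te^{-2s/\eta^2}ds\le10E_0\min(t,\eta^2/2).
\]
Dividing by $\eta$ and by $\eta^2$ gives the first two bounds.
\end{proof}

\begin{Corollary}\label{Ezero}
$E(t)\to0$ as $t\to\infty$, uniformly in $\eta$ and in the choice of solution.
\end{Corollary}

\begin{proof}
Let $U^0(t)=(e^{\nu t\Delta}u_0,e^{t\Delta}\nabla d_0,0)$. By \eqref{Dz}, \eqref{Du}, Lemma \ref{L1} and $\|S\|_1\le2E_0$,
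\[
|\widehat U(\xi,t)-\widehat{U^0}(\xi,t)|\le CE_0(|\xi|t+\sqrt t).
\]
Fix $R\ge1$. Use this bound where $|\xi|\le R/\sqrt t$, and \eqref{H1} elsewhere. For $t\ge\tau$ we get
\[
\|U(t)\|\le\|U^0(t)\|+CR^{5/2}E_0t^{-1/4}+CE_0^{1/2}R^{-1}.
\]
The right side depends neither on $\eta$ nor on the solution. Let $t\to\infty$ and then $R\to\infty$.
\end{proof}

Together with Proposition \ref{exist}, this completes the proof of Theorem \ref{T1}.

\subsection{Decay of $d-w_0$ and its derivatives}

Until the end of Section \ref{S4} we assume $z(0)\in L^1$. Since $|z|\le2$, it follows that $z\in C([0,\infty);L^2)$. By Lemma \ref{L1},
\begin{equation}\label{early}
\sup_{t\le T_*}\|z(t)\|_1+\int_0^{T_*}\|\lambda\|_1\le CA.
\end{equation}
The point of the next proof is that, after the time $\tau$, a convex function of $d$ comparable to $|z|$ is a subsolution for $L$.

\begin{Lemma}\label{nash}
We have
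\begin{gather}
\sup_{t\ge0}\|z(t)\|_1+\int_0^\infty\|\lambda\|_1\le CA,\label{n1}\\
\|z(t)\|^2+\int_t^\infty\|V\|^2\le CA^2t^{-3/2},\qquad t\ge2\tau.\label{n2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $d^\perp=d-(d\cdot w_0)w_0$, and for $\epsilon>0$ put
\[
\phi=|d^\perp|+1-d\cdot w_0,\qquad\phi_\epsilon=(|d^\perp|^2+\epsilon^2)^{1/2}-\epsilon+1-d\cdot w_0.
\]
Then $|z|\le\phi\le\sqrt2|z|$, and $0\le\phi_\epsilon\uparrow\phi$ as $\epsilon\downarrow0$. For $t\ge\tau$ we have $\phi\le\frac12$ by \eqref{H1}. Since $\phi_\epsilon$ is a smooth convex function of $d$ and $Ld=\lambda d$,
\begin{equation}\label{sub}
L\phi_\epsilon\le\lambda(|d^\perp|-d\cdot w_0)=-\lambda(1-\phi)\le-\tfrac12\lambda,\qquad t\ge\tau.
\end{equation}
Integrate \eqref{sub} against a cutoff function $\chi(x/R)$ and let $R\to\infty$. The error terms vanish, because $\|u\|_\infty$ and $\|z\|_1$ are locally bounded on $[\tau,\infty)$. We obtain
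\[
\|\phi_\epsilon(t)\|_1+\frac12\int_\tau^t\|\lambda\|_1\le\|\phi_\epsilon(\tau)\|_1\le CA.
\]
With \eqref{early} this proves \eqref{n1}.

Multiplying \eqref{sub} by $2\phi_\epsilon$ gives
\begin{equation}\label{phi2}
\frac d{dt}\|\phi_\epsilon\|^2+2\|\nabla\phi_\epsilon\|^2+\int\lambda\phi_\epsilon\,dx\le0.
\end{equation}
By the last inequality in \eqref{GN1}, $y=\|\phi_\epsilon\|^2$ satisfies $y'\le-cA^{-4/3}y^{5/3}$. Hence $y(t)\le CA^2(t-\tau)^{-3/2}$. Letting $\epsilon\to0$ bounds the first term of \eqref{n2}.

Inequality \eqref{phi2} also gives $\int_t^\infty\!\int\lambda\phi\le2\|z(t)\|^2$. Now pair $Lz=\lambda d$ with $2z$, and use $2d\cdot z=|z|^2-\rho$ and $|z|^2\le\phi$:
\[
\frac d{dt}\|z\|^2+2\|\nabla d\|^2+\|\sigma\|^2=\int\lambda|z|^2dx\le\int\lambda\phi\,dx.
\]
Therefore $\int_t^\infty\|V\|^2\le3\|z(t)\|^2$, which completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{ddecay}]
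Let $t\ge T_*=4\tau$. Lemma \ref{smoothing} with $W=V$, and \eqref{n2} at the time $t/2$, give
\begin{equation}\label{Vdecay}
\|\nabla^kV(t)\|\le C_kAt^{-\frac54-\frac k2}.
\end{equation}
Thus $\|\nabla^jz(t)\|\le C_jAt^{-(j+3/2)/2}$ for all $j\ge0$. Insert this and \eqref{n1} into \eqref{GN2}. The case $(k,p)=(0,1)$ is \eqref{n1} itself.
\end{proof}

\subsection{The profiles of $d-w_0$ and $1-|d|^2$}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
By \eqref{Vdecay}, $\|u\cdot\nabla d\|_1=O(t^{-5/4})$. With \eqref{n1} this shows that $N\in L^1(\R^3\times(0,\infty))$. Since $u$ is divergence free and $z\in L^2$, we have $\int u\cdot\nabla d\,dx=0$. Define
\begin{equation}\label{m}
m=\int z(0)\,dx+\int_0^\infty\!\!\int N\,dx\,dt=\int z(0)\,dx+\int_0^\infty\!\!\int\lambda d\,dx\,dt.
\end{equation}
For $g\in L^1$ and fixed $s$ one has $\|e^{(t-s)\Delta}g-(\int g)G_t\|_1\to0$ as $t\to\infty$. So \eqref{Dz} and dominated convergence in $s$ give $\|z(t)-mG_t\|_1\to0$. Since $\|\nabla^j(z-mG_t)\|=O(t^{-(j+3/2)/2})$, the other limits follow from \eqref{GN2}.

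It remains to see that $m\perp w_0$. We have $-2z\cdot w_0=|z|^2+\rho$ and $\|z(t)\|\to0$. By \eqref{n1}, $\|\rho\|_1=\eta^2\|\lambda\|_1$ tends to zero along a sequence of times going to infinity. Hence $m\cdot w_0=\lim\int z\cdot w_0\,dx=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
The function $g=d\cdot n=z\cdot n$ solves $Lg=\lambda g$ and belongs to $W^{1,4/3}_{loc}L^2\cap L^2_{loc}H^2$. Testing with its negative part gives $\frac d{dt}\|g_-\|^2\le2\|\lambda\|_\infty\|g_-\|^2$. Here $\lambda\le\eta^{-2}$ if $\eta>0$, and $\|\lambda\|_\infty\le C\|\nabla d\|_{H^2}^2\in L^1_{loc}[0,\infty)$ if $\eta=0$. Thus $g\ge0$ for all time, and \eqref{m} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(c)]
We may assume $\eta>0$. In this proof constants may depend on $\eta$ and on the solution. By \eqref{rho} and $0\le\rho\le1$,
\begin{equation}\label{rhoD}
\rho(t)=\int_0^{t/2}e^{-2s/\eta^2}e^{s\Delta}Q(t-s)\,ds+O(e^{-t/\eta^2})\quad\text{in }L^\infty.
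\end{equation}
From \eqref{T1a}, \eqref{Vdecay} and \eqref{GN1} we have $\|u\|_\infty=O(t^{-3/4})$ and
\[
\|\nabla^jV\|_\infty+\|\nabla^j\rho\|_\infty=O(t^{-2-j/2}).
\]
So $\|Q\|_\infty=O(t^{-13/4})$, and \eqref{rhoD} gives $\|\rho\|_\infty=O(t^{-13/4})$. By interpolation,
\[
\|\nabla\rho\|_\infty\le C\|\rho\|_\infty^{2/3}\|\nabla^3\rho\|_\infty^{1/3}=O(t^{-10/3}).
\]
Hence $u\cdot\nabla\rho=O(t^{-49/12})$ and $\sigma^2=O(t^{-13/2})$ in $L^\infty$. By part (a),
\[
Q(t)=2|m|^2H_t+o(t^{-4})\quad\text{in }L^\infty,\qquad H_t=|\nabla G_t|^2=t^{-4}H_1(\cdot/\sqrt t).
\]
For $0\le s\le t/2$ we have $\|e^{s\Delta}H_{t-s}-H_t\|_\infty\le Cst^{-5}$. Since $\int_0^\infty e^{-2s/\eta^2}ds=\eta^2/2$, formula \eqref{rhoD} gives $\rho(t)=\eta^2|m|^2H_t+o(t^{-4})$.
\end{proof}

\section{Decay of the velocity}\label{S4}

Write \eqref{Du} as $u(t)=e^{\nu t\Delta}u_0-u_1(t)-u_2(t)$, where $u_1$ and $u_2$ are the integrals over $[0,t/2]$ and $[t/2,t]$.

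\begin{Lemma}\label{compare}
For $t\ge T_*$,
\[
\|u_1(t)\|\le Ct^{-5/4}\int_0^{t/2}E,\qquad\|u_2(t)\|\le Ct^{-5/4}\int_{t/4}^tE.
\]
\end{Lemma}

\begin{proof}
By Plancherel's theorem, $\|e^{\nu r\Delta}\PP\nabla\cdot S\|\le Cr^{-5/4}\|S\|_1$. Since $\|S\|_1\le2E$, the first bound follows. For $s\in[t/2,t]$ we have $s\ge2\tau$, so \eqref{GN1} and Lemma \ref{smoothing} give
\[
\|\nabla\cdot S(s)\|\le C\|U\|_\infty\|\nabla U\|\le C\|\nabla U\|^{3/2}\|\nabla^2U\|^{1/2}\le Ct^{-9/4}\int_{t/4}^tE.
\]
Integration over $s$ gives the second bound.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T2}]
Constants may now depend also on $\alpha,E_0,A,B$. By \eqref{lin}, \eqref{Vdecay}, Lemma \ref{compare} and $\alpha\le\frac52$,
\begin{equation}\label{boot}
E(t)\le C(1+t)^{-\alpha}+C(1+t)^{-5/2}\Big(\int_0^tE\Big)^2
\end{equation}
for $t\ge T_*$. The same holds for $t\le T_*$, because $E\le E_0$.

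If $E\le C(1+t)^{-\beta}$ with $0\le\beta<1$, then \eqref{boot} improves $\beta$ to $\min(\alpha,\frac12+2\beta)$. Starting from $\beta=0$, two steps give the exponent $\min(\alpha,\frac32)$. If $\alpha>\frac32$, then $E$ is integrable, and \eqref{boot} gives the exponent $\alpha$. In all cases
\begin{equation}\label{Edecay}
E(t)\le C(1+t)^{-\alpha}.
\end{equation}
Lemma \ref{smoothing} with $W=U$ now yields \eqref{udecay} for $p=2$. The case $p=\infty$ follows from \eqref{GN1}, and the others from H\"older's inequality.

If $u_0\in L^1$, then \eqref{lin} holds with $\alpha=\frac32$, which gives \eqref{alltime} for $t\ge T_*$. For $t\le T_*$ use $E\le E_0$, \eqref{n1} and $|z|\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(d)]
By Lemma \ref{compare} and \eqref{Edecay}, $\|u-e^{\nu t\Delta}u_0\|$ is $O(t^{-1/4-\alpha})$ if $\alpha<1$, $O(t^{-5/4}\log t)$ if $\alpha=1$, and $O(t^{-5/4})$ if $\alpha>1$. This proves the first assertion.

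Let $\alpha>1$. Then $E$ is integrable, so $M$ is finite and $\|u_2\|=o(t^{-5/4})$. With $\hat g(\xi)=\int e^{-ix\cdot\xi}g\,dx$, the substitution $\xi=\zeta/\sqrt t$ gives
\begin{multline*}
t^{5/2}\|u_1(t)-\PP(M\nabla G_{\nu t})\|^2\\
\le C\int|\zeta|^2\Big|\int_0^{t/2}e^{-\nu(1-s/t)|\zeta|^2}\hat S(\zeta/\sqrt t,s)\,ds-e^{-\nu|\zeta|^2}M\Big|^2d\zeta.
\end{multline*}
Since $|\hat S(\xi,s)|\le2E(s)$, the integrand tends to zero for each $\zeta$ and is at most $C|\zeta|^2e^{-\nu|\zeta|^2}$. Hence the right side tends to zero.

Finally, let $M^\circ$ be the traceless part of the symmetric matrix $M$. Since $\PP$ annihilates gradients, $\PP(M\nabla G_{\nu t})=\PP(M^\circ\nabla G_{\nu t})$. The mean of $|M^\circ\omega|^2-(\omega\cdot M^\circ\omega)^2$ over $\omega\in S^2$ is $(\frac13-\frac2{15})|M^\circ|^2$. Plancherel's theorem in polar coordinates then gives the stated norm.
\end{proof}

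\section{The case $\eta=0$}\label{S5}

\begin{proof}[Proof of Theorem \ref{T4}]
(a) Suppose that the lifespan exceeds $\tau$. The proof of Proposition \ref{eventual} with $t=\tau$ produces a time $s<\tau$ at which Lemma \ref{small} applies. So the solution is global, and Sections \ref{S2}--\ref{S4} apply to it.

By \eqref{GN1}, the map $t\mapsto d(t)-w_0$ is continuous into the space of continuous functions vanishing at infinity. Thus $d$ is a homotopy of maps $\R^3\cup\{\infty\}\to S^2$. For a global solution, \eqref{T1a} shows that $d(T_*)$ omits the point $-w_0$. Hence $d_0$ is null-homotopic.

(b) By \eqref{T1a}, all space derivatives are bounded on $\R^3\times[T_*,\infty)$, uniformly in $j$. By \eqref{T1a} and \eqref{energy}, the time derivatives $u_t=\nu\Delta u-\PP\nabla\cdot S$ and $d_t=h-u\cdot\nabla d$ are bounded in $L^2_{loc}([T_*,\infty);L^2)$. Interpolation and the Arzel\`a--Ascoli theorem give a subsequence that converges as stated. The estimates pass to the limit by lower semicontinuity, and the momentum equation passes to the limit in distributions.

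Since $\|\rho\|\le2\eta_jE_0^{1/2}$, the limit has $|d|=1$. The identity $d\times Ld=0$ also passes to the limit. Hence $Ld=(d\cdot Ld)d=|\nabla d|^2d$. Smoothness in time follows from the equations.
\end{proof}

\begin{Remark}
The power of $E_0$ in $T_*$ cannot be changed in Theorem \ref{T4}(a). Take data for which $d_0$ is not null-homotopic, and rescale them as in Lemma \ref{smoothing}. The energy takes every positive value, while the lifespan remains a fixed positive multiple of $E_0^2$.
\end{Remark}

\begin{Remark}
We make no claim about the regularity or uniqueness of Leray solutions before $T_*$. For $d_0\equiv w_0$ these are the corresponding questions for the Navier--Stokes equations. Likewise, Theorem \ref{T4}(b) does not assert that the limit solves the constrained system before $T_*$.
\end{Remark}

\appendix

\section{Existence and uniqueness of solutions in $\R^3$}

The arguments below follow Leray \cite{Le}; see \cite{LL} for bounded domains. We include them to cover the class \eqref{data} and the inequality \eqref{energy}. Constants in this appendix may depend on $\eta$. None of them enters the estimates above.

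A \emph{strong solution} on $[s,T)$ is a solution such that each $d(t)$ is admissible and
\[
(u,\nabla d)\in C([s,T);H^1)\cap L^2_{loc}([s,T);H^2),\qquad d-d(s)\in C([s,T);L^2).
\]

\begin{Proposition}\label{local}
Let $\eta\ge0$, let $u(s)\in H^1$ be divergence free, and let $d(s)$ be admissible. There is a unique maximal strong solution, defined on an interval $[s,T)$. It satisfies $U,\lambda\in C^\infty((s,T);H^k)$ for all $k$, and $E'=-\D$. If $T<\infty$, then $\|(u,\nabla d)\|_{H^1}$ is unbounded on $[s,T)$.
\end{Proposition}

\begin{proof}
Let $b=e^\Delta d(s)$. Then $|b|\le1$, $d(s)-b\in H^2$, and $\nabla b$ and $1-|b|^2$ belong to every $H^k$. Put $X^r=H^r\times H^{r+1}$. After applying $\PP$, the system for $y=(u,d-b)$ becomes
\[
y_t=\operatorname{diag}(\nu\Delta,\Delta)y+\mathcal N(y),\qquad\mathcal N(y)=(-\PP\nabla\cdot S,\ \Delta b-u\cdot\nabla d+\lambda d).
\]
For $r\ge1$ we have $H^r\cdot H^r\subset H^{r-1/2}$ and $H^{r+1}\cdot H^{r-1/2}\subset H^{r-1/2}$. So $\mathcal N$ is a continuous polynomial map from $X^r$ to $X^{r-3/2}$. The heat semigroup maps $X^{r-3/2}$ to $X^{r+\gamma}$ with norm $O(t^{-3/4-\gamma/2})$ as $t\to0$, which is integrable for $0\le\gamma<\frac12$.

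The contraction principle gives a unique solution in $C([s,T);X^1)$, which continues as long as its norm stays bounded. Iterating the gain of $\gamma$ derivatives gives smoothness for $t>s$. Maximal $L^2$ regularity gives $y\in L^2_{loc}([s,T);X^{3/2})$. Since
\[
\|\nabla(g_1g_2)\|\le\|g_1\|_6\|\nabla g_2\|_3+\|g_2\|_6\|\nabla g_1\|_3,
\]
it follows that $\mathcal N(y)\in L^2_{loc}([s,T);X^0)$, and then that $y\in L^2_{loc}([s,T);X^2)$.

If $\eta>0$, then $L\rho+2\eta^{-2}|d|^2\rho=2|\nabla d|^2\ge0$, and testing with $\rho_-$ shows that $|d|\le1$. If $\eta=0$, the function $1-|d|^2$ solves $Lg=2|\nabla d|^2g$ with zero data, so it vanishes by Gronwall's inequality. Testing the equations with $u$ and $-h$ gives $E'=-\D$. Finally, a bound for $(u,\nabla d)$ in $H^1$, together with the energy bound, controls $d_t$ in $L^2$. It therefore controls $y$ in $X^1$ on bounded intervals.
\end{proof}

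\begin{Proposition}\label{WS}
Let $\eta>0$, and let $(u,d)$ be a Leray solution satisfying \eqref{energy} from the time $s$. Then it coincides on $[s,T)$ with any strong solution $(\bar u,\bar d)$ on $[s,T)$ that has the same value at $s$.
\end{Proposition}

\begin{proof}
Since $d_t\in L^{4/3}_{loc}L^2$ and $\int u\cdot\nabla F(d)\,dx=0$, we have $\frac d{dt}\int F(d)\,dx=(f(d),h)$. Subtracting this from \eqref{energy} gives
\[
\Big[\tfrac12\|u\|^2+\tfrac12\|\nabla d\|^2\Big]_s^t+\int_s^t\big(\nu\|\nabla u\|^2+\|\Delta d\|^2\big)\le\int_s^t(f(d),\Delta d).
\]
The strong solution satisfies the same relation with equality.

Put $v=u-\bar u$ and $g=d-\bar d$. Locally in time, $\partial_t(u,\nabla d)\in L^{4/3}H^{-1}$, while $(\bar u,\nabla\bar d)\in CH^1\cap H^1L^2$. So the product rule applies, and the equations give
\begin{align*}
\frac d{dt}\big[(u,\bar u)+(\nabla d,\nabla\bar d)\big]={}&-2\nu(\nabla u,\nabla\bar u)-2(\Delta d,\Delta\bar d)\\
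&+(f(d),\Delta\bar d)+(f(\bar d),\Delta d)-\mathcal R,
\end{align*}
where
\[
\mathcal R=(v\cdot\nabla v,\bar u)+(\bar u\cdot\nabla g,\Delta g)-(v\cdot\nabla g,\Delta\bar d).
\]
Combining the three relations, we obtain
\[
\tfrac12\|v(t)\|^2+\tfrac12\|\nabla g(t)\|^2+\int_s^t\big(\nu\|\nabla v\|^2+\|\Delta g\|^2\big)\le\int_s^t\big(\mathcal R+(f(d)-f(\bar d),\Delta g)\big).
\]
Here $|f(d)-f(\bar d)|\le C|g|$ and
\[
|\mathcal R|\le\|\bar u\|_\infty\big(\|v\|\|\nabla v\|+\|\nabla g\|\|\Delta g\|\big)+C\|\Delta\bar d\|_3\|\nabla v\|\|\nabla g\|.
\]
The equation for $g$ also gives $\frac12\frac d{dt}\|g\|^2\le\|\nabla\bar d\|_\infty\|v\|\|g\|+C\|g\|^2$. By Young's inequality, $q=\|v\|^2+\|g\|_{H^1}^2$ satisfies
\[
q(t)\le C\int_s^t\big(1+\|(\bar u,\nabla\bar d)\|_{H^2}^2\big)q.
\]
Hence $q=0$.
\end{proof}

\begin{Proposition}\label{exist}
For $\eta>0$ and data satisfying \eqref{data}, a Leray solution exists.
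\end{Proposition}

\begin{proof}
\emph{Step 1: approximation.} Let $J$ be convolution with a nonnegative even mollifier supported in $B_\delta$, where $\delta\le1$. Consider
\[
u_t+Ju\cdot\nabla u+\nabla\pi=\nu\Delta u+J\nabla\cdot\TT,\qquad d_t+Ju\cdot\nabla d=h,\qquad\nabla\cdot u=0,
\]
with data $(Ju_0,Jd_0)$. We have $|Jd_0|\le1$ and $Jd_0-d_0\to0$ in $H^1$. So the initial values of $U$ converge in $L^2$ to $(u_0,\nabla d_0,0)$.

The proof of Proposition \ref{local} applies to this system. It gives $|d|\le1$ and, since $\partial_j\TT_{ij}=-h\cdot\partial_id$, also $E'=-\D$. For fixed $\delta$, the energy bounds $Ju$ in $W^{1,\infty}$, and it bounds $J\nabla\cdot\TT$ and $\nabla f(d)$ in $L^2$. Thus $\|\nabla u\|^2+\|\nabla^2d\|^2$ obeys a linear Gronwall inequality, and the solution is global.

Fix $T$. Since $\|\Delta d\|\le\|h\|+\eta^{-1}\|\sigma\|$, the following quantities are bounded on $[0,T]$ uniformly in $\delta$:
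\[
U\text{ in }L^\infty L^2\cap L^2H^1\subset L^{8/3}L^4,\qquad u_t\text{ in }L^{4/3}H^{-1},\qquad d_t\text{ in }L^{4/3}L^2.
\]

\emph{Step 2: no energy escapes to infinity.} Let $0\le\chi\le1$ be smooth, equal to $0$ on $B_R$ and to $1$ outside $B_{2R}$, with $|\nabla\chi|\le C/R$. Then
\begin{align*}
\frac d{dt}\int\chi\big(\tfrac12|u|^2+e\big)\le{}&\int\partial_j\chi\,\big(\tfrac12|u|^2Ju_j+\pi u_j-\nu u\cdot\partial_ju-d_t\cdot\partial_jd\big)\\
&+\int\big((\chi Ju-J(\chi u))\cdot\nabla d\big)\cdot h.
\end{align*}
Boundedness of the Riesz transforms gives $\|\pi\|\le C\|U\|_4^2$. Also $\|d_t\|\le\|h\|+\|U\|_4^2$ and
\[
\|\chi Ju-J(\chi u)\|_\infty\le C\delta R^{-1}\|J|u|\|_\infty\le C\delta^{1/2}R^{-1}\|\nabla u\|.
\]
So the right side is at most
\[
CR^{-1}\|U\|\big(\|U\|_4^2+\|\nabla u\|+\|h\|+\|\nabla u\|\|h\|\big).
\]
By Step 1, uniformly in $\delta$ and $t\le T$,
\[
\int_{|x|>2R}|U(t)|^2dx\le C\int_{|x|>R}|U(0)|^2dx+\frac{C_T}R.
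\]

\emph{Step 3: passage to the limit.} We now mark the approximations with the index $\delta$. By Step 1 and the Aubin--Lions lemma, there is a sequence $\delta\to0$ along which, for every $T$, $d^\delta\to d$ in $C([0,T];L^2_{loc})$ and $U^\delta\to U$ in $L^2(0,T;L^2_{loc})$ and in $C_w([0,T];L^2)$. Moreover $\nabla u^\delta$ and $h^\delta$ converge weakly in $L^2(0,T;L^2)$ to $\nabla u$ and $h$. The limit solves \eqref{LCD} with data $(u_0,d_0)$ and has the required regularity.

By Step 2, $U^\delta\to U$ strongly in $L^2(0,T;L^2(\R^3))$. Along a further subsequence, $E^\delta(s)\to E(s)$ for a.e. $s>0$, and this also holds for $s=0$. Weak lower semicontinuity in the identity $E^\delta(t)+\int_s^t\D^\delta=E^\delta(s)$ gives \eqref{energy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CW} H. Chen and Y. Wang. \emph{Optimal decay of global strong solutions to nematic liquid crystal flows in the half-space}. arXiv:2506.10255.

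\bibitem{DFRSS} M. Dai, E. Feireisl, E. Rocca, G. Schimperna and M. E. Schonbek. \emph{On asymptotic isotropy for a hydrodynamic model of liquid crystals}. Asymptot. Anal. 97 (2016).

\bibitem{DQS} M. Dai, J. Qing and M. E. Schonbek. \emph{Asymptotic behavior of solutions to the liquid crystals system in $\R^3$}. arXiv:1111.1681; Comm. Partial Differential Equations 37 (2012).

\bibitem{DS} M. Dai and M. E. Schonbek. \emph{Asymptotic behavior of solutions to the liquid crystal system in $H^m(\R^3)$}. arXiv:1208.3007; SIAM J. Math. Anal. 46 (2014).

\bibitem{FHM} Z. Feng, M.-C. Hong and Y. Mei. \emph{Convergence of the Ginzburg--Landau approximation for the Ericksen--Leslie system}. arXiv:1804.08203.

\bibitem{FM} Y. Fujigaki and T. Miyakawa. \emph{Asymptotic profiles of nonstationary incompressible Navier--Stokes flows in the whole space}. SIAM J. Math. Anal. 33 (2001), 523--544.

\bibitem{GTY} J. Gao, Q. Tao and Z.-A. Yao. \emph{Asymptotic behavior of solution to the incompressible nematic liquid crystal flows in $\R^3$}. arXiv:1412.0498.

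\bibitem{He} L. I. Hedberg. \emph{On certain convolution inequalities}. Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{HLX} M.-C. Hong, J. Li and Z. Xin. \emph{Blow-up criteria of strong solutions to the Ericksen--Leslie system in $\R^3$}. arXiv:1303.4488.

\bibitem{HWW} J. Huang, C. Wang and H. Wen. \emph{Time decay rate of global strong solutions to nematic liquid crystal flows in $\R^3_+$}. arXiv:1810.09645.

\bibitem{HLLW} T. Huang, F. Lin, C. Liu and C. Wang. \emph{Finite time singularity of the nematic liquid crystal flow in dimension three}. arXiv:1504.01080; Arch. Ration. Mech. Anal. 221 (2016).

\bibitem{LLZ} Z. Lei, D. Li and X. Zhang. \emph{Remarks of global wellposedness of liquid crystal flows and heat flows of harmonic maps in two dimensions}. arXiv:1205.1269.

\bibitem{Le} J. Leray. \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}. Acta Math. 63 (1934), 193--248.

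\bibitem{LL} F. Lin and C. Liu. \emph{Nonparabolic dissipative systems modeling the flow of liquid crystals}. Comm. Pure Appl. Math. 48 (1995), 501--537.

\bibitem{LW} F. Lin and C. Wang. \emph{Global existence of weak solutions of the nematic liquid crystal flow in dimension three}. arXiv:1408.4146; Comm. Pure Appl. Math. 69 (2016).

\bibitem{LX} S. Liu and X. Xu. \emph{Global existence and temporal decay for the nematic liquid crystal flows}. J. Math. Anal. Appl. 426 (2015).

\bibitem{MS} T. Miyakawa and M. E. Schonbek. \emph{On optimal decay rates for weak solutions to the Navier--Stokes equations in $\R^n$}. Math. Bohem. 126 (2001), 443--455.

\bibitem{Na} J. Nash. \emph{Continuity of solutions of parabolic and elliptic equations}. Amer. J. Math. 80 (1958), 931--954.

\bibitem{Ni} L. Nirenberg. \emph{On elliptic partial differential equations}. Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

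\bibitem{Sch} M. E. Schonbek. \emph{$L^2$ decay for weak solutions of the Navier--Stokes equations}. Arch. Rational Mech. Anal. 88 (1985), 209--222.

\bibitem{Wi} M. Wiegner. \emph{Decay results for weak solutions of the Navier--Stokes equations on $\R^n$}. J. London Math. Soc. (2) 35 (1987), 303--313.

\bibitem{Wu} H. Wu. \emph{Long-time behavior for nonlinear hydrodynamic system modeling the nematic liquid crystal flows}. Discrete Contin. Dyn. Syst. 26 (2010), 379--396.

\end{thebibliography}

\end{document}
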